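\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}

\newcommand{\FF}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Torus}{\mathbb T}
\newcommand{\Alg}{\mathcal A}
\newcommand{\Idem}{\mathcal I}
\newcommand{\PMC}{\mathcal Z}
\newcommand{\HD}{\mathcal H}
\newcommand{\GD}{\mathcal G}
\newcommand{\KD}{\mathcal K}
\newcommand{\XD}{\mathcal X}
\newcommand{\alphas}{\boldsymbol\alpha}
\newcommand{\betas}{\boldsymbol\beta}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\z}{\mathbf z}
\newcommand{\w}{\mathbf w}
\newcommand{\p}{\mathbf p}
\newcommand{\q}{\mathbf q}
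\newcommand{\bdy}{\partial}
\newcommand{\DT}{\boxtimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\CFDRa}{\widehat{\mathit{CFDR}}}
\newcommand{\CFDAa}{\widehat{\mathit{CFDA}}}
\newcommand{\CFAa}{\widehat{\mathit{CFA}}}
\newcommand{\CFRa}{\widehat{\mathit{CFR}}}
\DeclareMathOperator{\ind}{ind}

\begin{document}
\title{Real bordered Floer homology via long collars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lipshitz and Ozsv\'ath attach a type $D$ structure to a Heegaard diagram
for a bordered 3-manifold with an involution, and prove a pairing theorem
for it, by adapting the analysis behind bordered Floer homology. We give a
simpler construction and proof, for all provincially admissible diagrams,
in which no real holomorphic curve reaches the boundary. We attach many
copies of a nice diagram for the identity cobordism. An index count shows
that no rigid curve crosses all of them, and gluing then amounts to cutting
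rectangles in two.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Floer homology can be made to see an involution of a 3-manifold by counting
only symmetric solutions. Li carried this out for monopoles~\cite{Li}, and
Guth and Manolescu for Heegaard diagrams~\cite{GM1}. The simplest of Guth
and Manolescu's complexes, $\CFRa(Y,\tau)$, is attached to a closed
3-manifold $Y$ with an orientation-preserving involution $\tau$ and a
basepoint on the fixed set. Binns, Guth, and Xiao extended it to sutured
manifolds~\cite{BGX}. Lipshitz and Ozsv\'ath extended it to bordered
manifolds, and used a pairing theorem for their extension to compute it
when the fixed set is connected~\cite{LO}.

The bordered invariant of~\cite{LO} counts symmetric holomorphic curves
that run out to the boundary of the Heegaard surface. To show that it is a
type $D$ structure, Lipshitz and Ozsv\'ath establish transversality, an
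index formula, and a list of codimension-1 degenerations for these curves,
by going back through~\cite[Chapter 5]{LOT1}. To prove the pairing theorem,
they go back through the time dilation argument
of~\cite[Chapter 9]{LOT1}. (They give a second proof when both diagrams are
nice. It rests on the same moduli spaces, and on a classification of the
rigid real curves in a nice diagram.) The aim of this paper is to prove
their main theorem without any of these steps.

Recall that a real bordered 3-manifold is an arced bordered 3-manifold with
an orientation-preserving involution that has nonempty fixed set and
carries one parametrized boundary component to the other. We work over
$\FF_2$, and prove the following, which is~\cite[Theorem 1.1]{LO}:

\begin{theorem}\label{thm:main}
Let $(\HD,\tau)$ be a provincially admissible real bordered Heegaard
diagram for a real bordered 3-manifold $(Y,\tau)$ with boundary
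$-F(\PMC)\amalg-F(\PMC)$.
\begin{enumerate}[label=(\arabic*)]
\item The diagram determines a bounded type $D$ structure
$\CFDRa(\HD,\tau)$ over $\Alg(\PMC)$, up to homotopy equivalence.
\item Let $\HD'$ be an arced bordered diagram for a manifold $Y'$ with
boundary $-F(\PMC')\amalg F(\PMC)$. If the glued diagram for
$Y'\cup Y\cup Y'$ is provincially admissible, then
\[
\CFDRa(\HD'\cup\HD\cup\overline{\HD'},\widetilde\tau)\simeq
\CFDAa(\HD')\DT\CFDRa(\HD,\tau).
\]
\item If $Y$ is closed, or $F(\PMC)=S^2$, then
$\CFDRa(\HD,\tau)\simeq\CFRa(Y,\tau)$.
\end{enumerate}
\end{theorem}

The three parts are Theorem~\ref{thm:defined}, Theorem~\ref{thm:pairing},
and Proposition~\ref{prop:closed}. Neither $\HD$ nor $\HD'$ is assumed to
be nice. As in~\cite{LO}, the theorem concerns diagrams: it does not assert
that two real diagrams for $Y$ give equivalent type $D$ structures.

Here is the idea. Let $\KD$ be a nice diagram for $[0,1]\times F(\PMC)$,
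and attach $n$ copies of $\KD$ to each end of $\HD$. Each copy that a
positive domain enters adds at least $1/2$ to its index. The contribution
of $\HD$ may be negative, but it has a lower bound independent of $n$. So,
for large $n$, a rigid curve misses some copy of $\KD$ entirely, and it is
then constant on one side of that copy. The curves on the inner side can be
complicated, but they are unaffected by anything glued to the boundary, so
we never need to know what they are. The curves on the outer side are
ordinary bigons and rectangles.

The proof quotes two bodies of work, stated in Section~\ref{sec:background}:
the real Floer complex of a sutured diagram with its triangle maps, and
standard results on ordinary bordered bimodules. It uses no result
of~\cite{LO}, and no real nice diagrams. Several ideas are borrowed. The
positivity of the index in a nice diagram is due to Sarkar and
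Wang~\cite{SW}. Cutting rectangles into half-strips is the method
of~\cite[Chapter 8]{LOT1}, which is adapted to real nice diagrams
in~\cite[Section 6.1]{LO}. Viewing a bordered module as a sum of sutured
complexes goes back to Zarev~\cite{Z1,Z2}. The new ingredient is the long
collar, which lets the rectangle argument run next to an arbitrary diagram.

Section~\ref{sec:collars} contains the index count and the resulting gluing
formula. In Section~\ref{sec:modules} we deduce the type $D$ relation and
invariance under handleslides and finger moves. The pairing theorem follows
in Section~\ref{sec:pairing}. Section~\ref{sec:loose} compares our model
with the original one and says what is left out.

\section{Diagrams and their complexes}\label{sec:background}

Section~\ref{sec:diagrams} fixes notation. Sections~\ref{sec:nice}
and~\ref{sec:real} state the results that we quote from ordinary bordered
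theory and from real sutured theory, respectively.

\subsection{Diagrams, states, and domains}\label{sec:diagrams}

Let $\PMC$ be a pointed matched circle with $4k$ points, and let
$\Alg(\PMC)$ be the central summand of its algebra. This is the direct sum
of its ring of idempotents $\Idem$ and a nilpotent differential ideal
$\Alg_+$, which contains the element $a(\rho)$ of each chord $\rho$.

By an \emph{arced diagram} we mean an ordinary arced bordered Heegaard
diagram $\GD$ with two boundary components~\cite[Section 5]{LOT2}. It has
$\alpha$-arcs at both ends, and its $\beta$-curves are circles. By a
\emph{real diagram} we mean a real bordered Heegaard diagram
$\HD=(\Sigma,\alphas,\betas,\z,\tau)$. Thus $\Sigma$ has two boundary
circles, joined by the arc $\z$; the $\alpha$-curves are circles together
with $2k$ arcs ending on the left boundary $-\PMC$; and $\tau$ is an
orientation-reversing involution that exchanges the boundary circles,
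preserves $\z$, and carries $\alphas$ to $\betas$. If the right boundary of
$\GD$ is $\PMC$, we write
\[
\GD\HD=\GD\cup\HD\cup\overline{\GD},
\]
where $\overline\GD$ is $\GD$ with the orientation reversed and the labels
$\alpha$ and $\beta$ exchanged. This is again a real diagram. Juxtaposition
also denotes gluing of arced diagrams.

A \emph{state} is a Heegaard Floer generator that occupies half of the arcs
at each end. States of real diagrams are required to be $\tau$-invariant.
The left idempotent of a state is given by its unoccupied left arcs. The
states of $\GD\HD$ are the pairs $\p\otimes\x$ of states of $\GD$ and $\HD$
that occupy complementary sets of arcs along the gluing circle.

Domains have multiplicity $0$ along $\z$. A domain is \emph{positive} if
its multiplicities are nonnegative, \emph{provincial} if they vanish along
the boundary, \emph{real} if they are $\tau$-invariant, and \emph{periodic}
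if it has no corners on $\alphas\cap\betas$. A diagram is \emph{admissible}
(respectively \emph{provincially admissible}) if it has no nonzero positive
periodic domain (respectively no provincial one). A periodic domain of a
glued diagram restricts to periodic domains of the pieces. Hence gluing
preserves admissibility, and $\GD\HD$ is admissible whenever $\GD$ is
admissible and $\HD$ is provincially admissible.

We will use Dickson's lemma: a set of pairwise incomparable elements of
$\ZZ_{\geq0}^r$ is finite. Two domains connecting the same states differ by
a periodic domain, so Dickson's lemma shows that an admissible diagram has
only finitely many positive domains connecting states.

For a domain $B$ from $\x$ to $\y$, put
\[
\mu(B)=e(B)+n_\x(B)+n_\y(B),
\]
where $e$ is the Euler measure and arcs meet the boundary at right angles.
In a glued diagram, $\mu(B)$ is the sum of the values of $\mu$ on the
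restrictions of $B$ to the pieces.

\subsection{Nice diagrams and their bimodules}\label{sec:nice}

We call an arced diagram \emph{nice} if it is admissible and each region
not containing $\z$ is a bigon or a rectangle, with sides on the boundary
allowed. A \emph{half-strip} is an embedded rectangle with one side a chord
in the boundary, the opposite side on a $\beta$-circle, and the other two
sides on $\alpha$-arcs. By admissibility, every region of a nice diagram
that touches the boundary and misses $\z$ is a half-strip. Therefore gluing
two nice diagrams gives a nice diagram. A polygon connecting two states is
\emph{empty} if its interior contains no point of either state.

\begin{lemma}\label{lem:half}
If $D$ is a nonzero positive domain from $\p$ to $\q$ in a nice diagram,
then $\mu(D)\geq1/2$.
\end{lemma}
\begin{proof}
Every region has nonnegative Euler measure, so $e(D)\geq0$. By
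admissibility, $\p\neq\q$. So $D$ has a corner at a point of $\p$ and a
corner at a point of $\q$, and each contributes at least $1/4$ to
$n_\p(D)+n_\q(D)$.
\end{proof}

We quote the following facts about ordinary bordered Floer homology.
\begin{enumerate}[label=(B\arabic*)]
\item\label{B:moves} Every arced bordered 3-manifold has a nice diagram.
Every arced diagram can be made admissible by finger moves. Two admissible
diagrams for the same manifold are connected, through admissible diagrams,
by diffeomorphisms, finger moves, handleslides, stabilizations in the
region containing $\z$, and their inverses.
See~\cite[Chapters 4 and 8]{LOT1}, \cite[Section 5]{LOT2},
and~\cite[Section 4]{Z1}; for the admissibility of diagrams made of bigons
and rectangles, see also~\cite[Section 12]{PV}.
\item\label{B:invariance} The homotopy type of $\CFDAa(\GD)$ depends only
on the arced bordered manifold that $\GD$ represents. For the identity
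cobordism it is that of the identity
bimodule~\cite[Theorems 4 and 8]{LOT2}. Tensoring with a bounded type $D$
structure preserves homotopy equivalences~\cite[Section 2]{LOT2}.
\item\label{B:count} In a nice diagram, a provincial domain with $\mu=1$
has an odd number of holomorphic representatives if and only if it is an
empty embedded bigon or
rectangle~\cite[Section 3]{SW}, \cite[Proposition 8.4]{LOT1}.
\item\label{B:bimodule} For nice $\GD$, the operations $\delta^1_j$ on
$\CFDAa(\GD)$ vanish for $j\geq3$. We have
$\delta^1_1=1\otimes\bdy_\GD+\lambda_\GD$, where $\bdy_\GD$ counts empty
embedded provincial bigons and rectangles, and $\lambda_\GD$ counts empty
half-strips at the left boundary, each weighted by the algebra element of
its chord. The algebra outputs of $\delta^1_2$ lie in $\Idem$;
$\delta^1_2(\p,1)=1\otimes\p$; and $\delta^1_2(\p,a(\rho))$ counts empty
half-strips at the right boundary with chord $\rho$.
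See~\cite[Chapter 8]{LOT1} and~\cite{Z1}.
\end{enumerate}

\subsection{The provincial real complex}\label{sec:real}

Let $(\Sigma,\alphas,\betas,\tau)$ be an admissible real balanced sutured
diagram. Its real Floer complex is the Lagrangian Floer complex of the torus
$\Torus_\alpha$ and the fixed set $M^R$ of $\tau$ in the symmetric
product~\cite[Section 2]{GM1}, \cite[Section 3]{BGX}. Reflecting across
$M^R$ turns a strip into a symmetric strip, and a triangle into a symmetric
square; we call the results \emph{real} strips and triangles. We use the
cylindrical form of the theory, modeled on~\cite{Lip} and given
in~\cite[Section 6]{BGX} and~\cite[Section 8]{GM2}. There, curves lie in
the product of $\Sigma$ with the strip or square, and an almost complex
structure $J$ is given by a symmetric family of complex structures on
$\Sigma$, parametrized by the second factor. We quote the following.
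\begin{enumerate}[label=(R\arabic*)]
\item\label{R:complex} For generic $J$, the moduli spaces of real curves are
transversely cut out, and counting real strips of index $1$ modulo
translation gives a differential $\bdy$. For a closed real diagram punctured
at a fixed basepoint, the complex is $\CFRa$.
\item\label{R:index} A real strip with domain $B$ from $\x$ to $\y$ has
index
\[
\ind^R(B)=\tfrac12\mu(B)+\tfrac14\bigl(\sigma(\y)-\sigma(\x)\bigr),
\]
where $\sigma(\x)$ is a sum of local signs, one for each point of $\x$ that
$\tau$ fixes~\cite[Sections 2.3 and 4.2]{GM1}.
\item\label{R:triangle} Let $\alphas'$ be obtained from $\alphas$ by a small
Hamiltonian translation followed by at most one finger move or handleslide,
as in~\cite[Section 9]{OS}. The points of $\alpha_i\cap\alpha_i'$ alternate
between two degrees; call them \emph{upper} and \emph{lower}. The sum
$\Theta$ of all tuples of upper points represents the top-degree class of
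$\mathit{SFH}(\Sigma,\alphas',\alphas)$. Counting index $0$ triangles with
sides on $\Torus_{\alpha'}$, $\Torus_\alpha$, and $M^R$ and a corner at
$\Theta$ gives a quasi-isomorphism $\Phi$ from the real complex of
$\alphas$ to that of $\alphas'$, for any generic almost complex structures
on the two. See~\cite[Section 8]{GM2}. (The map is a quasi-isomorphism
because $\Theta$ is invertible for the triangle
product~\cite[Section 9]{OS}, and that product is associative.)
\end{enumerate}

\begin{lemma}\label{lem:split}
Real curves have positive domains. Suppose that the domain of a real curve
$u$ vanishes near a $\tau$-invariant union of circles that divides $\Sigma$
into an inner and an outer part. Then $u$ is a union of real curves over
the two parts, and conversely any such union is a real curve. The indices
of the two parts add up to that of $u$. For generic $J$, each part has
index at least $0$, and a nonconstant strip has index at least $1$.
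\end{lemma}
\begin{proof}
The fibers of the projection to $\Sigma$ are $J$-holomorphic. So, on each
component of $u$, this projection is either constant or open and
orientation-preserving. Hence the domain is positive, and the nonconstant
components lie over its support. The equation and its linearization then
split as direct sums over the two parts. In particular both parts are
transversely cut out, so have nonnegative index. Finally, translation acts
freely on nonconstant strips.
\end{proof}

If the outer part consists of two pieces exchanged by $\tau$, then a real
strip over it is just an ordinary strip over one piece together with its
mirror image, and the real index is the ordinary index of that strip.

Now let $\HD$ be a provincially admissible real diagram. Delete a
neighborhood of $\z$, attach a band to the boundary joining the two ends of
each arc, and close up each arc through its band. For a set $s$ of $k$
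$\alpha$-arcs, keep the original circles and the closures of the arcs in
$s$ and $\tau(s)$. The result is an admissible real balanced sutured
diagram, whose domains are the provincial domains between states occupying
$s$. The direct sum over $s$ of the resulting complexes is the
\emph{provincial complex} $(C(\HD),\bdy)$. Its basis is the set of states
of $\HD$, and $\bdy$ preserves idempotents. On a glued diagram, we call $J$
generic only if it is also generic on each subdiagram cut out by gluing
circles.

\section{Long collars}\label{sec:collars}

In this section we show that a rigid curve cannot cross a long collar, and
deduce a gluing formula. Fix a nice diagram $\KD$ for the identity
cobordism of $F(\PMC)$. In $\KD^n\HD$, number the copies of $\KD$ on the
left as $\KD_1,\dots,\KD_n$, starting next to $\HD$, and call them
\emph{layers}. A real domain is determined by its restriction to $\HD$ and
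to the left side.

The next lemma applies to any provincially admissible $\HD$, by taking
$\w$ to have one point in each region. The extra generality is needed only
in Section~\ref{sec:moves}.

\begin{lemma}\label{lem:gap}
Let $\HD$ be a real diagram, and let $\w$ be a finite set of points in its
regions such that every nonzero provincial periodic domain is negative at
some point of $\w$. There is an integer $n_0$ with the following property.
Let $n\geq n_0$, and let $\GD$ be a nice diagram or absent. Let $B$ be a
real provincial domain connecting states of $\GD\KD^n\HD$, which is
nonnegative at $\w$ and on $\GD\KD^n$. If $\ind^R(B)\leq1$, then $B$
vanishes on one of $\KD_1,\dots,\KD_{n_0}$.
\end{lemma}
\begin{proof}
Since $\KD$ is admissible, there are finitely many possibilities for
$B|_{\KD_1}$. By symmetry, $B|_{\KD_1}$ determines the multiplicities of
$B|_\HD$ along both boundary circles of $\HD$. Two distinct possibilities
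for $B|_\HD$ with the same states and the same boundary multiplicities
differ by a nonzero provincial periodic domain, so their multiplicities at
$\w$ are incomparable. By Dickson's lemma, $B|_\HD$ therefore lies in a
finite set that does not depend on $n$ or $\GD$.

All fixed points of $\tau$ lie in $\HD$. So, if $B$ goes from $\x$ to $\y$,
then~\ref{R:index} gives
\[
\ind^R(B)=
\Bigl[\tfrac12\mu(B|_\HD)+\tfrac14\bigl(\sigma(\y)-\sigma(\x)\bigr)\Bigr]
+\sum_{i=1}^n\mu(B|_{\KD_i})+\mu(B|_\GD).
\]
The term in brackets takes finitely many values, so is at least $-c$ for
some constant $c\geq0$. By Lemma~\ref{lem:half}, the other terms are
nonnegative, and each layer on which $B$ is nonzero contributes at least
$1/2$. Hence there are at most $2c+2$ such layers, and any $n_0>2c+2$ will
do.
\end{proof}

When a real diagram has a nice outer part, we can write down a candidate
for its type $D$ structure.

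\begin{definition}\label{def:N}
Let $\GD$ be nice and $\HD$ provincially admissible. Let $N(\GD\HD)$ be the
$\Idem$-module $C(\GD\HD)$, equipped with the map
\[
\delta^1(\p\otimes\x)=1\otimes\bdy(\p\otimes\x)+\lambda_\GD(\p)\otimes\x.
\]
\end{definition}

This does not depend on how much of the diagram we regard as its outer
part. Indeed, if $\GD=\GD_1\GD_2$, then a half-strip at the left boundary
lies in $\GD_1$: its sides miss the gluing circle, and the gluing circle
cannot lie inside it since that circle meets $\z$.

We do not yet know that $\delta^1$ satisfies the type $D$ relation. The box
tensor product in the next statement is defined by the usual formula, which
by~\ref{B:bimodule} reads
\begin{equation}\label{eq:box}
\delta^1(\p\otimes\x)=\delta^1_1(\p)\otimes\x
+(\delta^1_2\otimes\id)\bigl(\p\otimes\delta^1(\x)\bigr).
\end{equation}

\begin{proposition}\label{prop:glue}
Let $\HD$ be provincially admissible, and let $\XD=\KD^n\HD$ with
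$n\geq n_0$. For every nice diagram $\GD$ with right boundary $\PMC$, and
every generic $J$ on $\GD\XD$,
\[
N(\GD\XD)=\CFDAa(\GD)\DT N(\XD).
\]
\end{proposition}
\begin{proof}
The two sides have the same basis, and both contain the term
$\lambda_\GD(\p)\otimes\x$. It remains to match $\bdy(\p\otimes\x)$ with the
other terms of~\eqref{eq:box}. Let $u$ be a real strip of index $1$ in
$\GD\XD$, with domain $B$.

The curves for which $B$ vanishes on $\GD$ are the index $1$ curves of
$C(\XD)$, together with constant strips at $\p$ and $\tau(\p)$. They
contribute $\p\otimes\bdy\x$.

Suppose that $B$ does not vanish on $\GD$. By Lemma~\ref{lem:gap}, it
vanishes on some layer. Split $u$ along the outer boundary of that layer
and its mirror image, using Lemma~\ref{lem:split}. The outer part is
nonconstant, so has index at least $1$, and hence the inner part is
constant. So $u$ consists of an ordinary provincial curve in the nice
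diagram $\GD\KD^n$, its mirror image, and constant strips. Conversely,
every such ordinary curve of index $1$ gives a real curve of index $1$.
By~\ref{B:count}, the remaining terms of $\bdy(\p\otimes\x)$ therefore
count the empty embedded bigons and rectangles $D$ in the interior of
$\GD\KD^n$ that meet $\GD$.

Those contained in $\GD$ contribute $\bdy_\GD(\p)\otimes\x$. Any other $D$
meets the circle between $\GD$ and $\KD_n$. This circle is disjoint from
the $\beta$-curves and meets $\z$, so it cuts $D$ along arcs that end on
the $\alpha$-sides of $D$. Each resulting piece contains a $\beta$-side of
$D$; otherwise it would be a nonzero positive periodic domain of $\GD$ or
of $\KD^n$. So $D$ is a rectangle, and it is cut into exactly two pieces.
These are an empty half-strip at the right boundary of $\GD$ and an empty
half-strip at the left boundary of $\KD_n$, with the same chord.
Conversely, two such half-strips from $\p$ and $\x$ glue to an empty
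embedded rectangle. By~\ref{B:bimodule}, such pairs are exactly what is
counted by the part of~\eqref{eq:box} in which $\delta^1_2$ is applied to
the $\lambda_\KD$ terms of $\delta^1(\x)$.
\end{proof}

\section{Real bordered modules}\label{sec:modules}

We show in Section~\ref{sec:relation} that $N(\KD^n\HD)$ is a type $D$
structure for large $n$, and in Section~\ref{sec:moves} that its homotopy
type does not depend on the choices made. Throughout, $\HD$ is provincially
admissible.

\subsection{The structure relation}\label{sec:relation}

\begin{proposition}\label{prop:typeD}
For $n>n_0$ and generic $J$, $N(\KD^n\HD)$ is a bounded type $D$ structure.
\end{proposition}
\begin{proof}
For any module $N$ with a map $\delta^1\colon N\to\Alg\otimes N$, let
\[
\kappa_N=(m\otimes\id)\circ(\id\otimes\delta^1)\circ\delta^1
+(d\otimes\id)\circ\delta^1,
\]
where $m$ and $d$ are the product and differential of $\Alg$. The type $D$
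relation says that $\kappa_N=0$.

Put $N=N(\KD^{n-1}\HD)$ and $N'=N(\KD^n\HD)$. By
Proposition~\ref{prop:glue}, $N'=\CFDAa(\KD)\DT N$. Expand $\kappa_{N'}$
using~\eqref{eq:box}, and apply the structure relations of $\CFDAa(\KD)$
with zero, one, and two algebra inputs. This gives
\[
\kappa_{N'}(\p\otimes\x)
=(\delta^1_2\otimes\id)\bigl(\p\otimes\kappa_N(\x)\bigr).
\]
By~\ref{B:bimodule}, all coefficients of the right side lie in $\Idem$. On
the other hand, Definition~\ref{def:N} shows that the part of $\kappa_{N'}$
with coefficients in $\Idem$ is $1\otimes\bdy^2$, which vanishes
by~\ref{R:complex}. So $\kappa_{N'}=0$.

Each term of $\delta^1$ comes from a nonzero positive domain, and the
admissible diagram $\KD^n\HD$ has only finitely many positive domains
connecting states. So sufficiently high iterates of $\delta^1$ vanish.
\end{proof}

\subsection{Heegaard moves}\label{sec:moves}

By an \emph{elementary move} on a real diagram we mean a finger move of an
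$\alpha$-curve, or a handleslide of an $\alpha$-curve over an
$\alpha$-circle, along an arc, together with the mirror image move on the
$\beta$-curves. The plan is to show that the triangle map for such a move
acts as the identity on the outermost layer.

\begin{proposition}\label{prop:moves}
Let $\HD_0$ be provincially admissible, and let $\HD_1$ either equal
$\HD_0$ or be obtained from it by an elementary move. Then $\HD_1$ is
provincially admissible. For all sufficiently large $n$,
\[
N(\KD^n\HD_0)\simeq N(\KD^n\HD_1),
\]
for any generic almost complex structures on the two diagrams.
\end{proposition}
\begin{proof}
\emph{Step 1. Choosing the curves.} Let $\alphas$ and $\betas$ be the
curves of $\KD^n\HD_0$. For $1\leq i<n$, let $Z_i$ be the circle between
$\KD_i$ and $\KD_{i+1}$. An $\alpha$-circle that meets $Z_i$ does so twice,
and lies in $\KD_i\cup\KD_{i+1}$. Translate such a circle so that it meets
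its translate in four points: two lower points on $Z_i$, and one upper
point in each of the two layers. Translate every other $\alpha$-curve so
that it meets its translate twice. On the curve to be moved, put the lower
point next to the foot of the arc along which the move is made. Then
perform the move on the translated curves, to get $\alphas'$ and
$\betas'=\tau(\alphas')$. Up to a small equivariant isotopy, these are the
curves of $\KD^n\HD_1$. For a state $\x$ of the old diagram, let $\x'$ be
the nearest state of the new one.

All four sets of curves lie in a thin neighborhood $E$ of $\alphas$,
$\betas$, the arc of the move, and its mirror image. Choose a finite
$\tau$-invariant set $\w$ that meets every component of the complement of
$E$ in $\HD_0$ and in each layer. The move induces an isomorphism between
the provincial periodic domains of $\HD_0$ and $\HD_1$, which does not
change multiplicities outside $E$. Since $\w$ meets every region of
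$\HD_0$, every nonzero provincial periodic domain of $\HD_1$ is negative at
some point of $\w$. So $\HD_1$ is provincially admissible, and
Lemma~\ref{lem:gap} applies to $\HD_1$ and the points of $\w$ in it. Take
$n$ larger than the resulting $n_0$, and large enough for
Proposition~\ref{prop:typeD} to apply to both diagrams. Let
$\Phi\colon C(\KD^n\HD_0)\to C(\KD^n\HD_1)$ be the quasi-isomorphism
from~\ref{R:triangle}.

\emph{Step 2. From triangles to strips.} We use two standard features of
this picture~\cite[Section 9]{OS}. First, there is a class $\psi_\x$ of
triangles from $\x$ to $\x'$, of index $0$ and supported in $E$. It
consists of narrow wedges between $\alphas$ and $\alphas'$, running from
upper points to the points of $\x$, and their mirror images. (The wedges
stop short of the move, because of where we put the lower point.) Second,
every path in $\Torus_\alpha$ between two tuples of upper points is one
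side of a topological strip between $\Torus_{\alpha'}$ and $\Torus_\alpha$
that has index $0$ and is supported in $E$.

So any class $\psi$ of triangles from $\x$ to $\y$ is the juxtaposition of
$\psi_\x$, a strip of the second kind, and a class of real strips from
$\x'$ to $\y$. Let $B$ be the domain of this last class. Then
\begin{equation}\label{eq:tri}
\ind^R(B)=\ind(\psi),\qquad\text{and}\qquad
B\text{ and }\psi\text{ have the same multiplicities at }\w.
\end{equation}

\emph{Step 3. Rigid triangles split off the outermost layer.} Suppose that
$\psi$ has index $0$ and a holomorphic representative $u$.
By~\eqref{eq:tri}, $B$ is nonnegative at $\w$, and hence on all the layers.
So Lemma~\ref{lem:gap} shows that $B$ vanishes on $\KD_i$ for some $i<n$.

It follows that $\psi$ vanishes near $Z_i$. Indeed, away from the lower
points, $Z_i$ runs through regions that contain points of $\w\cap\KD_i$,
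and $\psi$ is zero on these. At a lower point, two opposite quadrants lie
in such regions. That point is not a corner of $\psi$, so the
multiplicities in the other two quadrants sum to zero. Being nonnegative,
they both vanish.

Split $u$ along $Z_i\cup\tau(Z_i)$. By Lemma~\ref{lem:split}, both parts
have index $0$. Step~2 applies to the outer part on its own, and shows that
its index is $\sum_{j>i}\mu(B|_{\KD_j})$. By Lemma~\ref{lem:half}, $B$
vanishes on all layers beyond $\KD_i$. In particular it vanishes on
$\KD_{n-1}\cap\KD_n$ and on $\KD_n$. By the previous paragraph, $u$ splits
along $Z_{n-1}\cup\tau(Z_{n-1})$, and its outer part is supported in $E$
and goes from a state $\p$ of $\KD_n$ to $\p'$. Conversely, the union of
such an outer part with any inner triangle of index $0$ is counted by
$\Phi$. Therefore
\begin{equation}\label{eq:product}
\Phi(\p\otimes\x)=c(\p)\,\p'\otimes\Phi'(\x).
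\end{equation}
Here $\x$ is a state of $\KD^{n-1}\HD_0$, the map $\Phi'$ counts the inner
parts and preserves idempotents, and $c(\p)\in\FF_2$ counts the outer
parts.

\emph{Step 4. The outer count is $1$.} Puncture $\KD^n\HD_0$ at $\w$, omit
the move, and keep the same curves and almost complex structure over
$\KD_n$. Now every region contains a puncture, so both differentials vanish
and the map from~\ref{R:triangle} is an isomorphism. Every triangle it
counts has $B=0$. So it sends each state $\p\otimes\x$ to a multiple of the
nearest state, and by splitting as in Step~3, the coefficient has $c(\p)$
as a factor. Hence $c(\p)=1$.

\emph{Step 5. Conclusion.} By~\eqref{eq:product}, $\Phi=\id\otimes\Phi'$,
so $\Phi$ commutes with $\lambda_\KD\otimes\id$. It also commutes with
$\bdy$. So $1\otimes\Phi$ is a homomorphism of type $D$ structures, and its
mapping cone is acyclic modulo $\Alg_+$. Since $\Alg_+$ is nilpotent, we
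can cancel the arrows of the cone with invertible coefficient one at a
time, and no generators remain. Thus the cone is contractible.
\end{proof}

\begin{theorem}\label{thm:defined}
For all sufficiently large $n$ and generic $J$, $N(\KD^n\HD)$ is a bounded
type $D$ structure over $\Alg(\PMC)$ whose homotopy type is independent of
$n$ and $J$, and is unchanged by elementary moves on $\HD$.
\end{theorem}
\begin{proof}
Propositions~\ref{prop:typeD} and~\ref{prop:moves} give everything except
independence of $n$. By Proposition~\ref{prop:glue}
and~\ref{B:invariance},
\[
N(\KD^{n+1}\HD)=\CFDAa(\KD)\DT N(\KD^n\HD)\simeq N(\KD^n\HD).\qedhere
\]
\end{proof}

We denote this type $D$ structure by $\CFDRa(\HD,\tau)$, or just
$\CFDRa(\HD)$. Its homotopy type is also independent of $\KD$, as we check
in Corollary~\ref{cor:K}.

\section{Pairing theorem}\label{sec:pairing}

Proposition~\ref{prop:glue} already proves the pairing theorem when $\HD'$
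is nice and ends in a long collar. We reduce to that case by Heegaard moves
on $\HD'$ alone.

\begin{lemma}\label{lem:replace}
Let $\HD$ be provincially admissible, and let $\GD_0$ and $\GD_1$ be arced
diagrams for the same arced bordered manifold. If $\GD_0\HD$ and $\GD_1\HD$
are provincially admissible, then
$\CFDRa(\GD_0\HD)\simeq\CFDRa(\GD_1\HD)$.
\end{lemma}
\begin{proof}
A finger move or handleslide on $\GD$ induces an elementary move on
$\GD\HD$. (A move of the $\beta$-curves of $\GD$ is the mirror image of a
move of the $\alpha$-curves of $\overline\GD$.) So, by~\ref{B:moves},
Proposition~\ref{prop:moves}, and Theorem~\ref{thm:defined}, we may assume
that $\GD_0$ and $\GD_1$ are admissible.

Connect them through admissible diagrams $\GD$ as in~\ref{B:moves}. Every
$\GD\HD$ is admissible, and Theorem~\ref{thm:defined} covers the finger
moves, the handleslides, and their inverses. A stabilization in the region
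containing $\z$ adds the same two points to every state of the glued
diagram, and no domain touches the new handles. If we keep $J$ fixed
outside that region, it does not change $N$ at all.
\end{proof}

\begin{theorem}\label{thm:pairing}
Let $\HD$ be a provincially admissible real diagram with left boundary
$-\PMC$, and let $\HD'$ be an arced diagram with boundary
$(-\PMC')\amalg\PMC$ such that $\HD'\HD$ is provincially admissible. Then
\[
\CFDRa(\HD'\HD)\simeq\CFDAa(\HD')\DT\CFDRa(\HD)
\]
as type $D$ structures over $\Alg(\PMC')$.
\end{theorem}
\begin{proof}
Note that $\HD'$ is provincially admissible, since its provincial periodic
domains extend by zero to $\HD'\HD$. Let $Y'$ be the manifold it
represents, and let $\GD$ be a nice diagram for $Y'$. Let $\KD'$ be the
identity diagram chosen for $\PMC'$. Take $n$ large for $\HD$, and then $m$
large for $\GD\KD^n\HD$. Both $\GD\KD^n$ and $(\KD')^m\GD$ are nice
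diagrams for $Y'$, so
\begin{align*}
\CFDRa(\HD'\HD)
&\simeq\CFDRa(\GD\KD^n\HD)
&&\text{by Lemma~\ref{lem:replace},}\\
&\simeq N\bigl((\KD')^m\GD\KD^n\HD\bigr)
&&\text{by definition,}\\
&=\CFDAa\bigl((\KD')^m\GD\bigr)\DT N(\KD^n\HD)
&&\text{by Proposition~\ref{prop:glue},}\\
&\simeq\CFDAa(\HD')\DT\CFDRa(\HD)
&&\text{by~\ref{B:invariance}.}\qedhere
\end{align*}
\end{proof}

\begin{corollary}\label{cor:K}
The homotopy type of $\CFDRa(\HD)$ does not depend on $\KD$.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:pairing} to an admissible diagram $\HD'$ for the
identity cobordism. By~\ref{B:invariance}, the right side is
$\CFDRa(\HD)$. The choice of $\KD$ on the right is independent of the
choice of $\KD'$ on the left, so all choices of $\KD$ give the same answer.
\end{proof}

A closed real 3-manifold with a fixed basepoint is treated as a real
bordered one by removing two balls near the basepoint that are exchanged by
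$\tau$.

\begin{proposition}\label{prop:closed}
If $F(\PMC)=S^2$, then $\CFDRa(\HD)$ is homotopy equivalent to the complex
$\CFRa$ of the closed real diagram obtained by capping off $\HD$.
\end{proposition}
\begin{proof}
Here $k=0$ and $\Alg(\PMC)=\FF_2$. We may take $\KD$ to be an annulus with
no curves. Then $\lambda_\KD=0$ and $N(\KD^n\HD)=C(\HD)$. The two capping
disks and a neighborhood of $\z$ form an invariant disk around the fixed
point of $\z$. So $C(\HD)$ is the complex of the closed diagram punctured
at this basepoint, which is $\CFRa$ by~\ref{R:complex}.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}. Taking
$F(\PMC')=S^2$ in Theorem~\ref{thm:pairing} gives the formula used for
computations,
\[
\CFRa(Y'\cup Y\cup Y',\widetilde\tau)\simeq\CFAa(Y')\DT\CFDRa(\HD,\tau).
\]

\section{Loose ends}\label{sec:loose}

We close with a comparison of the two constructions, and a note on what we
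have not addressed. Nothing above depends on this section.

Granting the results of~\cite{LO}, their type $D$ structure is homotopy
equivalent to ours. Consider a rigid curve in $\KD^n\HD$ of the kind that
they count, with Reeb chords allowed. Its index is given by~\ref{R:index}
plus a term that depends only on the chords. The restriction of its domain
to $\KD_n$ has finitely many possibilities, so this term is bounded, and the
proof of Lemma~\ref{lem:gap} again produces a layer that the curve misses.
A rigid curve with a Reeb chord is then constant inside that layer, so it is
a half-strip together with its mirror image. Thus, for large $n$, their type
$D$ structure for $\KD^n\HD$ is $N(\KD^n\HD)$. Their pairing theorem
identifies this with their type $D$ structure for $\HD$.

We have not treated gradings. Nor have we proved that $\CFDRa$ depends only
on $(Y,\tau)$, which is posed as a problem in~\cite{LO};
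Theorem~\ref{thm:defined} covers finger moves and handleslides, but not,
for instance, general stabilizations along the fixed set. Finally, the long
collar makes our model large. For explicit calculations, the small models
of~\cite{LO} remain the better tool.

\begin{thebibliography}{LOT2}

\bibitem[BGX]{BGX}
F.~Binns, G.~Guth, and Y.~Xiao,
\emph{Real sutured Heegaard Floer homology}, arXiv:2607.11082.

\bibitem[GM1]{GM1}
G.~Guth and C.~Manolescu,
\emph{Real Heegaard Floer homology}, arXiv:2504.09034.

\bibitem[GM2]{GM2}
G.~Guth and C.~Manolescu,
\emph{Naturality in real Heegaard Floer theory}, arXiv:2608.00256.

\bibitem[Li]{Li}
J.~Li, \emph{Monopole Floer homology and real structures},
arXiv:2211.10768.

\bibitem[Lip]{Lip}
R.~Lipshitz, \emph{A cylindrical reformulation of Heegaard Floer homology},
Geom. Topol. \textbf{10} (2006), 955--1096.

\bibitem[LO]{LO}
R.~Lipshitz and P.~Ozsv\'ath,
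\emph{Real bordered Floer homology}, arXiv:2604.20565.

\bibitem[LOT1]{LOT1}
R.~Lipshitz, P.~Ozsv\'ath, and D.~Thurston,
\emph{Bordered Heegaard Floer homology},
Mem. Amer. Math. Soc. \textbf{254} (2018), no.~1216.

\bibitem[LOT2]{LOT2}
R.~Lipshitz, P.~Ozsv\'ath, and D.~Thurston,
\emph{Bimodules in bordered Heegaard Floer homology},
Geom. Topol. \textbf{19} (2015), 525--724.

\bibitem[OS]{OS}
P.~Ozsv\'ath and Z.~Szab\'o,
\emph{Holomorphic disks and topological invariants for closed
three-manifolds}, Ann. of Math. (2) \textbf{159} (2004), 1027--1158.

\bibitem[PV]{PV}
I.~Petkova and V.~V\'ertesi,
\emph{Combinatorial tangle Floer homology},
Geom. Topol. \textbf{20} (2016), 3219--3332.

\bibitem[SW]{SW}
S.~Sarkar and J.~Wang,
\emph{An algorithm for computing some Heegaard Floer homologies},
Ann. of Math. (2) \textbf{171} (2010), 1213--1236.

\bibitem[Z1]{Z1}
R.~Zarev, \emph{Bordered Floer homology for sutured manifolds},
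arXiv:0908.1106.

\bibitem[Z2]{Z2}
R.~Zarev, \emph{Joining and gluing sutured Floer homology},
arXiv:1010.3496.

\end{thebibliography}
\end{document}
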